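# Distribution-Free Inference for High-Resolution Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

High-resolution estimates of health indicators are often built by combining a biased source, such as an online survey, with accurate totals for larger regions. We give closed-form intervals for the true area-level values that are calibrated from the totals alone and have finite-sample average coverage. They allow arbitrary selection into the survey and arbitrary differences between regions, provided that areas are i.i.d. within each region. When the regions share one distribution, we also determine exactly what the totals reveal. With $K$ regions of $m$ areas and $m^{j-2}\ll K\ll m^{j-1}$, they reveal the first $j-1$ conditional moments of the outcome and its marginal $j$-th moment, and nothing more. The shortest valid prediction sets, and the sharpest valid bounds on the error of a map, are then given by optimization over nonnegative polynomials of degree at most $j$. The length achieved by an oracle that knows the distribution is attainable in general if and only if $K$ grows faster than every power of $m$.

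## 1 Introduction

Public health resources are allocated to counties and neighborhoods, but reliable measurements often exist only for states or larger regions. Online surveys reach the smaller areas, at the cost of selection bias that reweighting does not remove. Guan et al. (2025) combine the two sources by tilting the survey distribution until it agrees with the administrative aggregates, and they report large gains in accuracy.

A user of such a map needs to know how far it is from the truth. The confidence intervals of Guan et al. concern subgroup means under a candidate distribution chosen by KL projection. If the parametric selection model is wrong, or the aggregates do not determine its parameter, those means need not be the true ones. Their evidence of accuracy comes from three indicators with high-resolution ground truth, which most indicators lack. We ask whether low-resolution ground truth alone can support valid statements about the true high-resolution values, and how precise those statements can be.

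Our first contribution is a closed-form interval around any fixed estimator, after benchmarking it to the totals (Theorem 2). It needs no selection model, no moment conditions and no similarity between regions. It rests on an inequality by which the observed errors of the regional totals control the unobserved errors inside the regions. In the Gaussian nested-error model, no procedure with the same guarantee is asymptotically shorter (Theorem 3).

Our main result concerns regions that share a common, unknown distribution. We find the exact limiting length of the shortest distribution-free prediction sets (Theorem 8). With $G$ areas in total, this length is a step function of the number of regions $K$, and it can change only at $K\asymp G^{1/2},G^{2/3},G^{3/4},\dots$. One procedure attains it simultaneously at all distributions satisfying a density and tail bound, while remaining valid at every distribution. The same analysis gives the sharpest valid bound on the error of a given map (Theorem 11).

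### 1.1 Related Work

Uncertainty in small area estimation and downscaling is usually derived from a parametric error model (Fay and Herriot, 1979; Battese et al., 1988; Kyriakidis, 2004; Wu et al., 2026). Conformal prediction avoids such models but needs labels at the target resolution (Vovk et al., 2005; Lei and Wasserman, 2014). Jobanputra et al. (2026) learn a disaggregation from totals alone, and report that calibrating their intervals still requires fine-scale labels.

Ecological inference offers deterministic bounds and regression estimates (Duncan and Davis, 1953; Goodman, 1953). Two recent papers are closest to our aim. McCartan and Kuriwaki (2025) obtain asymptotically valid intervals for local quantities under coarsening at random and additional second-moment assumptions. Oliveira and Saporito (2026) obtain finite-sample prediction sets for a finite label set when each bag reveals all of its class counts. In our problem the outcome is real-valued and a region reveals only one sum.

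Several of our tools are classical. Squared group totals underlie random group variance estimation (Wolter, 2007), and symmetrizing a characteristic function is standard for concentration functions (Esseen, 1968). The randomized Markov and Chebyshev inequalities are from Ramdas and Manole (2023). Roots of empirical characteristic functions are used for grouped data by Linton and Whang (2002), Meister (2007) and Duval and Kappus (2016). Centered bag averages are used to learn from label proportions by Busa-Fekete et al. (2025). Our lower bound combines moment duality (Karlin and Studden, 1966; Bertsimas and Popescu, 2005), moment matching (Lepski et al., 1999) and saddlepoint expansion (Daniels, 1954). To our knowledge, Lemma 1, the resulting guarantee and the exact optimality results are new.

## 2 Inference from Regional Totals

We first describe the data and the coverage guarantee. We then give the closed-form interval and show that it cannot be improved.

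### 2.1 Sampling Model

Areas $g=1,\dots,G$ are partitioned into regions $\mathcal A_1,\dots,\mathcal A_K$ of sizes $m_1,\dots,m_K$. Area $g$ has an unobserved true value $Y_g\in\mathcal Y$, such as its number of vaccinated adults. Here $\mathcal Y$ is a known nondegenerate closed interval, possibly $\mathbb R$. The area also has observed features $X_g\in\mathbb R^d$, which may include its population, its location and its results in any number of biased surveys. The data $D$ consist of all the $X_g$ and the totals
$$T_k=\sum_{g\in\mathcal A_k}Y_g,\qquad k=1,\dots,K.$$

Some assumption is needed, since moving cases between areas of one region leaves $D$ unchanged.

**Assumption 1** (Sampling within Regions). The pairs $(X_g,Y_g)$ are independent, and those in $\mathcal A_k$ have a common distribution $P_k$.

The distributions $P_k$ are arbitrary. Survey response may therefore depend on the outcome in any way, and differently in each area. The truth may also follow an arbitrary spatial surface, provided that locations are sampled independently within regions. The assumption excludes errors that are arranged to cancel within a region. In Section 3 we use a stronger condition.

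**Assumption 2** (Common Distribution). Assumption 1 holds with $P_1=\dots=P_K=P$.

A procedure measurably maps $D$ and an independent random seed to sets $C_1,\dots,C_G$. Fix $\alpha\in(0,1)$. The procedure is *valid* under an assumption if
$$\frac1G\sum_{g=1}^G\mathbb P(Y_g\notin C_g)\le\alpha\tag{1}$$
for every distribution satisfying that assumption. Its *length* is $\operatorname{Len}=G^{-1}\sum_g\mathbb E|C_g|$, where $|\cdot|$ is Lebesgue measure. All limits are taken along a sequence of partitions indexed by $n$, which we suppress.

### 2.2 Model-Free Intervals

Let $f$ be any fixed predictor. For $g\in\mathcal A_k$, define the regional residual and the benchmarked estimate
$$S_k=T_k-\sum_{g'\in\mathcal A_k}f(X_{g'}),\qquad \hat Y_g=f(X_g)+\frac{S_k}{m_k}.$$
Let
$$V_k=\sum_{g\in\mathcal A_k}(Y_g-\hat Y_g)^2,\qquad B_k=\sum_{l\ne k}S_l^2 .$$
The high-resolution error $V_k$ is unobserved, while $B_k$ is observed.

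**Lemma 1.** *Under Assumption 1, with the convention $0/0=0$,*
$$\mathbb E\sum_{k=1}^K\frac{V_k}{B_k+3V_k}\le1.\tag{2}$$

Let $w_g\ge0$ be weights that sum to one. They may depend on $D$; population shares are a natural choice. Put $W_k=\sum_{g\in\mathcal A_k}w_g$, and let $U$ be an independent uniform variable on $[0,1]$. For $g\in\mathcal A_k$, define the closed interval
$$C_g=\left[\hat Y_g\pm\sqrt{\frac{U\,w_gB_k}{\alpha-3W_k}}\right]\tag{3}$$
if $3W_k<\alpha$, and $C_g=\mathbb R$ otherwise.

**Theorem 2.** *Under Assumption 1, the intervals (3) satisfy*
$$\mathbb E\sum_{g=1}^G w_g\,\mathbb I(Y_g\notin C_g)\le\alpha .$$

Equal weights give (1). Setting $U=1$ removes the randomization and preserves coverage, at the cost of a factor $3/2$ in length.

To assess the length, consider the nested-error model with regions of equal size $m$:
$$Y_g=f(X_g)+b_k+\varepsilon_g,\qquad b_k\sim N(0,\sigma_b^2),\qquad \varepsilon_g\sim N(0,\sigma^2).\tag{4}$$
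The $X_g$ are i.i.d., and all the $X_g$, $b_k$ and $\varepsilon_g$ are independent. Put $v=\sigma^2+m\sigma_b^2>0$.

**Theorem 3.** *Let $\mathcal Y=\mathbb R$, $\alpha\le1/3$, $K,m\to\infty$ and $\log K=o(m)$. In model (4), every sequence of procedures valid under Assumption 1 satisfies*
$$\liminf\frac{\operatorname{Len}}{\sqrt v}\ge\frac4{3\sqrt\alpha}.$$
*The intervals (3) with equal weights attain this bound.*

At level 95% the optimal length is $5.96\sqrt v$. The term $m\sigma_b^2$ cannot be removed, because a regional effect and large independent area errors produce the same totals.

**Remark 4.** A single total does not give intervals on the scale of $\sigma$. With $K=1$, the effect $b_1$ in (4) is an unknown common bias of $f$. The data have the same law as under i.i.d. $N(0,v)$ errors. In that model $Y_g$ given $D$ is normal with variance $v(1-1/m)$. By the Neyman–Pearson lemma, any valid procedure has $\operatorname{Len}\ge2z_{1-\alpha/2}\sqrt{v(1-1/m)}$, which grows like $\sigma_b\sqrt m$.

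## 3 Optimal Estimation and Inference

Under Assumption 2, the totals also carry information about the shape of $P$. We describe the relevant population problem, show that it captures exactly this information, and deduce the optimal procedures.

**Assumption 3** (Comparable Sizes). There is a constant $\Gamma$ such that $m/\Gamma\le m_k\le m$ for all $k$, where $m=\max_k m_k$.

Validity is always required for *all* $P$. We evaluate length at *regular* $P$, meaning that for some $M$ the outcome has a conditional density satisfying
$$p(y\mid x)\le Me^{-|y|/M}\quad\text{for all }x,y.\tag{5}$$
Write $\mathcal P_M$ for this class. Bounded outcomes with bounded conditional densities are regular. So are Gaussian outcomes with bounded means and with variances bounded above and below. Let $\mu(x)$ and $\sigma^2(x)$ denote the conditional mean and variance.

### 3.1 The Population Problem

For an integer $j\ge2$, let $\mathcal V_j$ consist of the functions
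$$q(x,y)=c_0(x)+c_1(x)y+\dots+c_{j-1}(x)y^{j-1}+c_jy^j,$$
where $c_0,\dots,c_{j-1}$ are bounded Borel functions and $c_j$ is a *constant*. For regular $P$, write $P'\sim_jP$ if $P'$ is regular and $\mathbb E_{P'}q=\mathbb E_Pq$ for all $q\in\mathcal V_j$. Equivalently, the two distributions share the law of $X$, the first $j-1$ conditional moments of $Y$ and the marginal $j$-th moment.

Let $\mathcal Q_j$ be the set of $q\in\mathcal V_j$ that are nonnegative on $\mathbb R^d\times\mathcal Y$. The set $\{y\in\mathcal Y:q(X,y)\le U\}$ misses $Y$ with probability $\mathbb E_P\min(q,1)\le\mathbb E_Pq$. Its expected length is
$$\ell_P(q)=\mathbb E_P\int_{\mathcal Y}\big(1-q(X,y)\big)_+\,dy.$$
The best such set solves the convex problem
$$L_j(P)=\inf\{\ell_P(q):\ q\in\mathcal Q_j,\ \mathbb E_Pq\le\alpha\}.\tag{6}$$
The values $L_j(P)$ decrease to a limit $L_\infty(P)$. The following duality explains why polynomials suffice.

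**Lemma 5.** *Let $P$ be regular and let $u:\mathbb R^d\times\mathcal Y\to[0,1]$ be Borel. There is $q\in\mathcal Q_j$ such that $q(x,\cdot)\ge u(x,\cdot)$ almost everywhere for each $x$, and*
$$\mathbb E_Pq=\sup_{P'\sim_jP}\mathbb E_{P'}u.$$

### 3.2 What the Totals Reveal

When $K\gg m^{j-2}$, the constraint in (6) can be checked from the data. The check is conservative even when $P$ has no moments.

**Lemma 6.** *Suppose that Assumptions 2 and 3 hold and $K/m^{j-2}\to\infty$. For each $q\in\mathcal Q_j$ there is a statistic $\hat q\in(-\infty,\infty]$ such that, for all $\epsilon>0$ and $M$,*
$$\sup_P\mathbb P\big(\hat q<\mathbb E_P\min(q,1)-\epsilon\big)\to0,\qquad \sup_{P\in\mathcal P_M}\mathbb P\big(|\hat q-\mathbb E_Pq|>\epsilon\big)\to0.$$

When $K\ll m^{j-1}$, nothing beyond $\mathcal V_j$ can be learned. An area's own regional total also becomes uninformative about that area.

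**Lemma 7.** *Suppose that Assumptions 2 and 3 hold, $K/m^{j-1}\to0$ and $P'\sim_jP$. Draw $D$ under $P$, and then draw $Y_g^*$ from $p'(\cdot\mid X_g)$. The total variation distance between the law of $(D,Y_g^*)$ and the law of $(D,Y_g)$ under $P'$ tends to zero, uniformly in $g$.*

### 3.3 The Shortest Valid Prediction Sets

We can now state the main result.

**Theorem 8.** *Suppose that Assumption 3 holds, and let $j\ge2$.*

*(a) If $K/m^{j-2}\to\infty$, there are procedures, valid under Assumption 2 at every sample size, such that $\limsup\operatorname{Len}\le L_j(P)$ for every regular $P$. If the condition holds for all $j$, the same is true with $L_\infty(P)$.*

*(b) If $K/m^{j-1}\to0$, every sequence of procedures valid under Assumption 2 satisfies $\liminf\operatorname{Len}\ge L_j(P)$ for every regular $P$.*

The optimal limiting length is therefore exactly $L_j(P)$ when $m^{j-2}\ll K\ll m^{j-1}$. The lower bound holds at each $P$, even for a procedure designed with that $P$ in mind.

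Algorithm 1 attains the bound. It uses a fixed sequence $q_1,q_2,\dots$ in $\mathcal Q_j$ and a slowly growing integer $N$. Both are constructed in Appendix A.8, and neither depends on $P$.

> **Algorithm 1: Cross-Fit Calibration from Totals**
>
> Split the regions into two folds whose counts differ by at most one. For each fold $\mathcal I$:
>
> 1. On the other fold, compute $\hat q_1,\dots,\hat q_N$ from Lemma 6. Also compute the average $\hat\ell_i$ of $\int_{\mathcal Y}(1-q_i(X_g,y))_+dy$ over its areas.
> 2. Say that $i$ *passes* if $\hat q_i\le\alpha-3/N$. Choose the passing index with the smallest $\hat\ell_i$. For the areas of $\mathcal I$, return $C_g=\{y\in\mathcal Y:q_i(X_g,y)\le U\}$.
> 3. If no index passes, apply (3) within $\mathcal I$, with equal weights and level $1/N$. Take $f$ to be constant and equal to the mean outcome of one region of the other fold.

The first two values of (6) are explicit. For comparison, define the oracle length
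$$L^*(P)=\inf\Big\{\mathbb E_P\int_{\mathcal Y}(1-u(X,y))\,dy:\ 0\le u\le1,\ \mathbb E_Pu\le\alpha\Big\}.$$
It is the length of the best prediction set for $Y$ given $X$ when $P$ is known.

**Proposition 9.** *Let $\mathcal Y=\mathbb R$ and let $P$ be regular.*

*(a) If $\alpha\le1/3$, then $L_2(P)=\frac4{3\sqrt\alpha}\,\big(\mathbb E\,\sigma^2(X)\big)^{1/2}$.*

*(b) If $3\alpha\,\sigma^{2/3}(x)\le\mathbb E\,\sigma^{2/3}(X)$ for all $x$, then $L_3(P)=\frac4{3\sqrt\alpha}\,\big(\mathbb E\,\sigma^{2/3}(X)\big)^{3/2}$.*

*(c) $L_\infty(P)=L^*(P)$. If the random variable $p(Y\mid X)$ has no atoms, then $L_j(P)>L^*(P)$ for every finite $j$.*

**Corollary 10.** *Let $\mathcal Y=\mathbb R$, let Assumption 3 hold and let $m\to\infty$. Let $P$ be regular, with $p(Y\mid X)$ atomless. Procedures valid under Assumption 2 with $\limsup\operatorname{Len}\le L^*(P)$ exist if and only if $\log K/\log m\to\infty$.*

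### 3.4 Evaluating a Map

Let $u(x,y)\in[0,1]$ be a Borel loss that is continuous in $y$, such as the truncated absolute error of a fixed predictor. Call $\hat R$ a *valid risk bound* if $\mathbb P(\hat R\ge\mathbb E_Pu)\ge1-\alpha$ for every $P$ under Assumption 2. Define
$$R_j(P)=\inf\{\mathbb E_Pq:\ q\in\mathcal Q_j,\ q\ge u\}.$$

**Theorem 11.** *Suppose that Assumption 3 holds.*

*(a) If $K/m^{j-2}\to\infty$, there are valid risk bounds with $\hat R\le R_j(P)+o_P(1)$ for every regular $P$.*

*(b) If $K/m^{j-1}\to0$, all valid risk bounds satisfy $\liminf\mathbb P(\hat R\ge R_j(P)-\epsilon)\ge1-\alpha$ for every regular $P$ and every $\epsilon>0$.*

## 4 Implications for Public Health Indicators

To apply Theorem 2 to the estimator of Guan et al., fit the survey regression and the tilt on a held-out set of regions. Let $f(X_g)$ be the population of area $g$ times its tilted prevalence. Conditionally on the held-out regions, $f$ is fixed, so (3) is valid on the remaining regions whether or not the tilting model is correct.

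For example, with 50 regions and weights $w_g=1/(50m_k)$, the 90% interval is $\hat Y_g\pm\sqrt{UB_k/(2m_k)}$. Finite 95% intervals of the form (3) require more than 60 equally weighted regions. Remark 4 shows why one aggregate, as in the experiments of Guan et al., can improve a point estimate without being able to certify it.

Table 1 summarizes what further totals provide under Assumption 2.

| Number of regions | What can be learned | Optimal 95% length |
|---|---|---|
| $1\ll K\ll m$ | conditional mean, average variance | $5.96\,\sigma$ |
| $m\ll K\ll m^2$ | two conditional moments, marginal third | $5.96\,\sigma$ |
| $m^2\ll K\ll m^3$ | three conditional moments, marginal fourth | at most $4.46\,\sigma$ |
| $\log K\gg\log m$ | all conditional moments | $3.92\,\sigma$ |

*Table 1: Limiting lengths as $m\to\infty$, for $\mathcal Y=\mathbb R$ and Gaussian errors of constant variance $\sigma^2$. The third row uses $q=\alpha(y-\mu(x))^4/(3\sigma^4)$.*

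This bears on the design of surveillance systems. In the Gaussian example, a slowly growing number of totals already gives intervals within a factor $1.53$ of the oracle. Further totals do not lower the limiting length until $K$ reaches order $G^{2/3}$.

## 5 Discussion

Regional totals can calibrate a high-resolution map without a model of survey selection. The precision they support is governed by a finite number of moments, and that number is set by $\log K/\log m$.

The results have limits. Coverage is averaged over areas, and we treat the totals as exact. Independence within regions is a substantive assumption, and the intervals are wide when regional effects are large. Algorithm 1 establishes attainability; we have not tuned it for finite samples or evaluated either procedure on data. At a boundary $K\asymp m^{j-1}$ with $m\to\infty$, Theorem 8 places the optimal length between $L_{j+1}(P)$ and $L_j(P)$ but does not determine it.

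## A Proofs

### A.1 Notation

Positive constants $c,C$ may change from line to line, and symbols introduced in a proof are local to it. Integrals in $y$ are over $\mathcal Y$. We write $\varphi$ for the standard normal density and $\|\pi\|$ for the largest absolute coefficient of a polynomial $\pi$.

We use the theorem of Komlós (1967): a sequence of random vectors bounded in $L^1$ has a subsequence whose Cesàro means converge almost surely to an integrable limit.

### A.2 Proof of Lemma 1

**Symmetrization.** Let $e_g=Y_g-f(X_g)$, with characteristic function $\phi_k$ in region $k$. Independently in each region, assign the sign $+1$ to $\lfloor m_k/2\rfloor$ areas and $-1$ to $\lfloor m_k/2\rfloor$ others, uniformly at random. Assign $0$ to the remaining area, if there is one. Let $\tilde S_k$ be the signed sum of the $e_g$, and put $\tilde B_k=\sum_{l\ne k}\tilde S_l^2$.

The characteristic function of $\tilde S_k$ is $|\phi_k|^{2\lfloor m_k/2\rfloor}\ge|\phi_k^{m_k}|$. With $Z$ standard normal and $t>0$, it follows that
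$$\mathbb Ee^{-tS_k^2}=\mathbb E\,\phi_k(\sqrt{2t}Z)^{m_k}\le\mathbb Ee^{-t\tilde S_k^2}.$$
For $v>0$ we have $v/(b+3v)=v\int_0^\infty e^{-3vt}e^{-bt}dt$. Independence of the regions therefore gives
$$\mathbb E\frac{V_k}{B_k+3V_k}\le\mathbb E\frac{V_k}{\tilde B_k+3V_k}.\tag{7}$$

**Moments over the signs.** Condition on the errors and drop the index $k$. We may assume $V>0$, so that $m\ge2$. The signs sum to zero, so we may replace $e_g$ by $d_g=e_g-S/m$. Put $N=2\lfloor m/2\rfloor$ and $H=\sum d_g^4\ge V^2/m$. Then
$$s:=\mathbb E\tilde S^2=\frac{NV}{m-1}\ge V.$$

We claim that $\mathbb E\tilde S^4\le3s^2$. For $m\le3$ this holds because $|\tilde S|$ is uniform on a list of at most three numbers.

For $m\ge4$, the sums of $d_a^3d_b$, $d_a^2d_b^2$, $d_a^2d_bd_c$ and $d_ad_bd_cd_e$ over distinct indices equal $-H$, $V^2-H$, $2H-V^2$ and $3V^2-6H$. The same identities hold for the signs, with $V$ and $H$ both replaced by $N$. Hence
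$$\mathbb E\tilde S^4=\frac{NH}m+\frac{4NH+3N(N-1)(V^2-H)}{m(m-1)}+\frac{(6m-9)N(N-2)(V^2-2H)}{m(m-1)(m-2)(m-3)}.$$
For even $m$, this equals
$$\frac{3m(m-2)V^2-2m^2H}{(m-1)(m-3)}\le\frac{m(3m-8)V^2}{(m-1)(m-3)}\le\frac{3m^2V^2}{(m-1)^2}=3s^2.$$
For odd $m$, it equals
$$\frac{3(m-1)^2V^2-m(2m-1)H}{m(m-2)}\le\frac{3m-2}mV^2\le3s^2.$$

**Conclusion.** Take expectations over the signs of region $k$ only. By Cauchy–Schwarz,
$$\mathbb E\frac{\tilde S_k^2}{\tilde B_k+\tilde S_k^2}\ge\frac{s^2}{\tilde B_ks+3s^2}\ge\frac{V_k}{\tilde B_k+3V_k}.$$
The fractions $\tilde S_k^2/(\tilde B_k+\tilde S_k^2)$ sum to at most one. Taking full expectations and using (7) proves (2). ∎

### A.3 Proof of Theorem 2

Let $z_k$ be the expected weight of the uncovered areas of region $k$, given everything except $U$. It is zero if $V_k=0$ or $3W_k\ge\alpha$. Otherwise $z_k\le W_k$, and uniformity of $U$ gives $z_kB_k\le(\alpha-3W_k)V_k$. Therefore
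$$z_k(B_k+3V_k)\le\alpha V_k.$$
Lemma 1 now gives $\mathbb E\sum_kz_k\le\alpha$. ∎

### A.4 Proof of Theorem 3

In model (4), the $S_k$ are i.i.d. $N(0,mv)$. Since $\mathbb E\sqrt U=2/3$, Jensen's inequality bounds the length of (3) by $\frac43\sqrt{v(K-1)/(\alpha K-3)}$ for large $K$. This proves attainment.

For the lower bound, subtract $f$ and rescale so that $v=1$. We use only alternatives whose errors $e_g$ are independent of the covariates, so the covariates act as part of the random seed. Under (4), the variables $Z_k=S_k/\sqrt m$ are i.i.d. standard normal.

Fix $r<\alpha^{-1/2}$ and let
$$F=(1-3\alpha)\delta_0+3\alpha\,\mathrm{Unif}[-r,r].$$
Its variance is $s^2=\alpha r^2<1$. Fix $0<\epsilon<1-s^2$ and put $\omega^2=1-\epsilon-s^2$.

**Regions of the first type.** Draw $b\sim N(0,\omega^2/m)$, and set $e_g=b+\xi_g$ with $\xi_g$ i.i.d. from $F$. Let $h$ be the resulting density of $Z_k$. By the central limit theorem and Gaussian smoothing, $h$ converges locally uniformly to the $N(0,1-\epsilon)$ density. That density is at most $(1-\epsilon)^{-1/2}\varphi$.

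Choose $\eta>0$ such that $\mathbb Ee^{t\xi}\le e^{(s^2+\epsilon/2)t^2/2}$ for $|t|\le\eta$. For $z\in I=[-\eta\sqrt m,\eta\sqrt m]$,
$$h(z)\le e^{-z^2}\big(\mathbb Ee^{z\xi/\sqrt m}\big)^m\sup_x\frac{e^{zx}\varphi(x/\omega)}{\omega}\le\frac{e^{-\epsilon z^2/4}}\omega\,\varphi(z).$$
Using the local limit for bounded $z$ and this bound for the rest, we get $(1-\epsilon)h\le\varphi$ on $I$ for all large $m$. The Chernoff bound also gives $\delta:=\int_{I^c}h\le2e^{-\eta^2m/2}$.

**Regions of the second type.** Draw $Z$ from the density proportional to $\varphi-(1-\epsilon)h\,\mathbb I_I$, and set every error in the region equal to $Z/\sqrt m$.

Let each region independently be of the first type with probability $1-\epsilon$, and of the second type otherwise. The law of each $Z_k$ is then within $\delta$ of $N(0,1)$ in total variation, and $K\delta\to0$. Given the types and the region-level draws, Assumption 1 holds. Thus (1) holds under this mixture.

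**The missed mass.** Fix $g\in\mathcal A_k$. Condition on the event that region $k$ is of the first type and $\xi_g$ comes from the uniform component. This event has probability $3\alpha(1-\epsilon)$.

The law of $(b,e_g)$ is within $\mathbb E|b|/(2r)=o(1)$ of the law in which $e_g$ is uniform on $[-r,r]$ and independent of $b$. Moreover,
$$Z_k=(m^{1/2}-m^{-1/2})\,b+m^{-1/2}e_g+m^{-1/2}\sum_{g'\ne g}\xi_{g'}.$$
By the smoothed central limit theorem and Scheffé's lemma, the law of $(e_g,Z_k)$ converges in total variation to $\mathrm{Unif}[-r,r]\otimes N(0,1-\epsilon)$. The last factor is within $\epsilon$ of $N(0,1)$.

Let $u(y)=G^{-1}\sum_g\mathbb P(y\notin C_g)$ under (4). Validity under the mixture now gives
$$\alpha\ge3\alpha(1-\epsilon)\Big(\frac1{2r}\int_{-r}^ru(y)\,dy-\epsilon-o(1)\Big).$$
Therefore
$$\operatorname{Len}\ge\int_{-r}^r(1-u)\,dy\ge2r\Big(1-\frac1{3(1-\epsilon)}-\epsilon-o(1)\Big).$$
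Let $\epsilon\downarrow0$ and then $r\uparrow\alpha^{-1/2}$. ∎

### A.5 Proof of Lemma 5

Let $a$ denote the supremum. Any $q\in\mathcal V_j$ with $q\ge u$ almost everywhere satisfies $\mathbb E_Pq\ge a$, so it suffices to construct one with $\mathbb E_Pq\le a$.

Put $\omega(y)=Me^{-|y|/M}$. For a nonzero polynomial $\pi$ of degree at most $j$, the $\omega$-measure of $\{|\pi|\le\delta\}$ is upper semicontinuous in $\pi$ and decreases to zero with $\delta$. By Dini's theorem, for some $\delta>0$ it is at most $1/2$ whenever $\|\pi\|=1$. Since $p\le\omega$, there is $\kappa>0$ such that
$$\int|\pi(y)|\,p(y\mid x)\,dy\ge\kappa\|\pi\|\quad\text{for all }x\text{ and }\pi.\tag{8}$$

**A penalized problem.** For $\beta=1,2,\dots$, define
$$J_x(\pi)=\int\pi(y)p(y\mid x)\,dy+\frac\beta2\int\big(u(x,y)-\pi(y)\big)_+^2\,\omega(y)\,dy,$$
and let $J(q)=\mathbb EJ_X(q(X,\cdot))$. Since $t+t_-^2/2\ge|t|-2$, inequality (8) gives $J_x(\pi)\ge\kappa\|\pi\|-2$. Any $q\in\mathcal V_j$ with $J(q)\le J(1)=1$ therefore satisfies
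$$|c_j|\le\mathbb E\|q(X,\cdot)\|\le3/\kappa.\tag{9}$$

Replace $q(x,\cdot)$ by $c_jy^j$ wherever this lowers $J_x$. Afterwards $J_x$, and hence every coefficient, is bounded by a constant independent of $x$ and $q$. The coefficient vectors with this bound and a constant last entry form a weakly compact convex subset of $L^2(P_X)^{j+1}$. As $J$ is convex and continuous, it has a minimizer $q_\beta$ over $\mathcal V_j$.

Put $p_\beta=\beta(u-q_\beta)_+\,\omega$. The first-order condition is
$$\mathbb E_Pv=\mathbb E\int v(X,y)\,p_\beta(y\mid X)\,dy\qquad\text{for all }v\in\mathcal V_j.$$
Taking $v$ to depend only on $x$ shows that $p_\beta(\cdot\mid x)$ is a probability density for almost every $x$. It satisfies (5) with a larger constant, so it defines a distribution $P_\beta\sim_jP$. Since $q_\beta\le u$ wherever $p_\beta>0$,
$$\mathbb E_Pq_\beta=\mathbb E_{P_\beta}q_\beta\le a,\qquad \int(u-q_\beta)_+\,\omega\,dy=\frac1\beta\quad\text{for almost every }x.\tag{10}$$

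**The limit.** By (9) and Komlós' theorem, Cesàro means of a subsequence of the $q_\beta$ converge coefficientwise, for almost every $x$, to a function $q$. Its coefficient of $y^j$ is constant. Convexity and (10) give $q\ge u$ almost everywhere. Also $\mathbb E_P[q_\beta\mid X]\ge-1$ by (10), so Fatou's lemma gives $\mathbb E_Pq\le a$.

It remains to make the coefficients bounded. Choose $x_0$ with $q(x_0,\cdot)\ge0$ on $\mathcal Y$, and let $\pi_0=1+q(x_0,\cdot)$. Replace $q(x,\cdot)$ by $\pi_0$ on the exceptional null set, and wherever this lowers the conditional expectation. The result dominates $u$, has the same coefficient of $y^j$, and has uniformly bounded conditional expectation. By (8), it lies in $\mathcal Q_j$. ∎

### A.6 Proof of Lemma 6

Set one region aside, let $y_0$ be its mean outcome, and condition on it. Relabel the other regions $1,\dots,K$. Put
$$\rho=K/m^{j-2},\qquad \eta=\rho^{-1/(8j)},\qquad \tau=\eta/\sqrt m,\qquad S_k=T_k-m_ky_0.$$
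We may assume $\rho\ge1$. Let $\hat\gamma=K^{-1}\sum_k\min(2,\tau|S_k|)$ and $\gamma=\mathbb E[\hat\gamma\mid y_0]$.

We set $\hat q=\infty$ unless $|y_0|\le1/\eta$ and $\hat\gamma\le1/(16\Gamma)$. If $\gamma>1/(8\Gamma)$, Chebyshev's inequality gives $\hat q=\infty$ with probability $1-O(1/K)$. In Steps 1–3 we therefore suppose that
$$|y_0|\le1/\eta,\qquad \gamma\le1/(8\Gamma).\tag{11}$$
The constants in those steps depend only on $q$, $j$ and $\Gamma$.

**Step 1: the characteristic function.** Let $\phi(t)=\mathbb E_Pe^{it(Y-y_0)}$. By (11), some $k$ satisfies $|\phi(t)^{m_k}-1|\le1/(8\Gamma)$ for all $|t|\le\tau$. Hence $\phi$ has a continuous logarithm on $[-\tau,\tau]$ that vanishes at zero, and $m_k\log\phi$ is the principal logarithm of $\phi^{m_k}$. It follows that $\psi=m\log\phi$ satisfies $|\psi|\le1/4$.

Fix $|t|\le\tau$, and put $F(z)=K^{-1}\sum_ke^{m_kz/m}$. On the disc $|z|\le1/4$ we have $\operatorname{Re}F\ge1/2$ and $\operatorname{Re}F'\ge1/(2\Gamma)$. The latter gives $|F(z)-F(z')|\ge|z-z'|/(2\Gamma)$ on the disc.

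The statistic $\hat F=K^{-1}\sum_ke^{itS_k}$ has mean $F(\psi)$ and variance at most $1/K$. Let $\hat\psi$ be a measurable minimizer of $|F(z)-\hat F|$ over the disc, and let $\hat\phi=e^{\hat\psi/m}$. Then
$$\mathbb E|F(\hat\psi)-F(\psi)|\le\frac2{\sqrt K},\qquad \mathbb E|\hat\phi-\phi|\le\frac C{m\sqrt K}.\tag{12}$$

**Step 2: covariates.** For a bounded function $b$, let $\phi_b(t)=\mathbb E_P[b(X)e^{it(Y-y_0)}]$ and $\bar b=\mathbb E_Pb(X)$. Let $\bar b_k$ be the average of $b(X_g)$ over region $k$. Independence within regions gives
$$\mathbb E\big[(\bar b_k-\bar b)e^{itS_k}\big]=(\phi_b/\phi-\bar b)\,\phi^{m_k}.$$
Write $A$ for the average of these expectations over $k$. Then $\phi_b=\phi\cdot(\bar b+A/F(\psi))$. Define
$$\hat b=\frac1K\sum_k\bar b_k,\qquad \hat A=\frac1K\sum_k(\bar b_k-\hat b)e^{itS_k},\qquad \hat\phi_b=\hat\phi\cdot\Big(\hat b+\frac{\hat A}{F(\hat\psi)}\Big).$$
Since $\operatorname{Var}\bar b_k\le\Gamma\|b\|_\infty^2/m$, both $\mathbb E|\hat b-\bar b|$ and $\mathbb E|\hat A-A|$ are at most $C\|b\|_\infty/\sqrt{mK}$. For the same reason, $|A|\le C\|b\|_\infty/\sqrt m$. Together with (12), this gives
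$$\mathbb E|\hat\phi_b-\phi_b|\le C\|b\|_\infty/\sqrt{mK}.\tag{13}$$
If $b$ is constant, then $\hat\phi_b=b\hat\phi$, and the sharper bound (12) applies.

**Step 3: a band-limited majorant.** Let $H$ be the characteristic function of the self-convolution of a smooth even density supported in $[-1/2,1/2]$. Then $0\le H\le1$ and $H(0)=1$. Integration by parts gives $z^rH(z)=\int_{-1}^1e^{isz}\nu_r(s)\,ds$ for bounded functions $\nu_r$. Define
$$\tilde q(x,y)=1+\big(q(x,y)-1\big)H\big(\tau(y-y_0)\big).$$
This is a convex combination of $q$ and $1$, so $\tilde q\ge\min(q,1)$.

Expand $q-1=\sum_{r\le j}b_r(x)(y-y_0)^r$. Here $\|b_r\|_\infty\le C\eta^{-j}$, and $b_j$ is constant. By Fubini's theorem,
$$\mathbb E_P\tilde q=1+\sum_{r=0}^j\tau^{-r}\int_{-1}^1\phi_{b_r}(s\tau)\,\nu_r(s)\,ds.$$
Let $\check q$ be the real part of this expression with $\hat\phi_{b_r}$ in place of $\phi_{b_r}$. By (12) and (13),
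$$\mathbb E|\check q-\mathbb E_P\tilde q|\le C\eta^{-j}\Big(\frac{\tau^{1-j}}{\sqrt{mK}}+\frac{\tau^{-j}}{m\sqrt K}\Big)\le C\eta^{-2j}\rho^{-1/2}=C\rho^{-1/4}.$$
Set $\hat q=\check q$ when the two initial checks succeed. This proves the first claim.

**Step 4: regular distributions.** Uniformly over $\mathcal P_M$, we have $\mathbb E|y_0|\le C$ and $\mathbb ES_k^2\le Cm$. Hence $\mathbb E\hat\gamma=\mathbb E\gamma\le C\eta\to0$, so both (11) and the checks hold with probability tending to one. Since $H$ is Lipschitz,
$$|\mathbb E_P\tilde q-\mathbb E_Pq|\le C\tau(1+|y_0|),$$
which tends to zero in probability, uniformly over $\mathcal P_M$. This proves the second claim. ∎

### A.7 Proof of Lemma 7

The hypothesis implies $m\to\infty$. Constants may depend on $P$, $P'$, $j$ and $\Gamma$. We first study one region, write $m$ for its size, and condition on its covariates.

**Cumulants.** Let $\Delta(x)=\mathbb E_{P'}[Y^j\mid x]-\mathbb E_P[Y^j\mid x]$. This function is bounded and has mean zero. Define
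$$\epsilon=m^{-j/2}\Big(\Big|\sum_g\Delta(X_g)\Big|+\sqrt m\Big),\qquad\text{so that}\quad\mathbb E\epsilon^2\le Cm^{1-j}.$$
By Hoeffding's inequality, $\epsilon\le2m^{-1/3}$ outside an event of probability $O(m^{-j})$. Assume that this bound holds.

Put $s^2=\sum_g\sigma^2(X_g)$, where $\sigma^2$ is computed under $P$. By (5), $s^2\asymp m$. Let $Z=\sum_g(Y_g-\mu(X_g))/s$. Write $h_0,h_1$ for its densities under $P,P'$, and $\Phi_0,\Phi_1$ for its moment generating functions.

By (5), the conditional cumulant generating functions are analytic and uniformly bounded on a fixed disc around zero. Under $P$ and $P'$, the conditional cumulants of order below $j$ agree, and those of order $j$ differ by $\Delta$. Taylor expansion gives, for complex $|\zeta|\le2\log^2m$,
$$\Phi_0(\zeta)=e^{\zeta^2/2}(1+o(1)),\qquad \frac{\Phi_1(\zeta)}{\Phi_0(\zeta)}=1+O\big(\epsilon(1+|\zeta|)^{j+1}\big).\tag{14}$$

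**Inversion.** For $|z|\le\log m$ and $a\in\{0,1\}$, Fourier inversion of the tilted density gives
$$h_a(z)=\frac1{2\pi}\int e^{-(z+it)z}\,\Phi_a(z+it)\,dt.\tag{15}$$
The modulus of the integrand is $e^{-z^2}\Phi_a(z)\prod_g|\chi_g(t/s)|$, where $\chi_g$ is the characteristic function of the law of $Y_g$ tilted by $z/s$. For large $m$, the tilted densities satisfy (5) with a common constant. Consequently,
$$\int|\chi_1\chi_2|\le C,\qquad |\chi_g(v)|\le e^{-c\min(v^2,1)}.\tag{16}$$

The first bound follows from Plancherel's identity. For the second, write $1-|\chi_g(v)|^2=\mathbb E(1-\cos vW)$, where $W$ is the difference of two independent tilted copies. This variable has a uniformly bounded density and lies in a fixed interval with probability at least $3/4$. Within that interval, the set where $1-\cos vw\le\delta\min(v^2,1)$ has measure $O(\sqrt\delta)$, uniformly in $v\ne0$. Taking $\delta$ small proves the bound.

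By (14) and (16), the part of (15) with $|t|>\log^2m$ is at most
$$C\varphi(z)\big(e^{-c\log^4m}+\sqrt m\,e^{-cm}\big)=O\big(m^{-j}\varphi(z)\big).$$
On the remaining range we use (14) and the identity $-\zeta z+\zeta^2/2=-(z^2+t^2)/2$ for $\zeta=z+it$. Uniformly in $|z|\le\log m$, we obtain
$$h_0(z)=\varphi(z)(1+o(1)),\qquad |h_1(z)-h_0(z)|\le C\epsilon(1+|z|)^{j+1}\varphi(z).\tag{17}$$

By (14) and the Chernoff bound, both laws give mass $O(m^{-j})$ to $\{|z|>\log m\}$. Therefore
$$\int(\sqrt{h_0}-\sqrt{h_1})^2\le\int_{|z|\le\log m}\frac{(h_1-h_0)^2}{h_0}+O(m^{-j})\le C\epsilon^2.$$
The covariates have the same law under $P$ and $P'$. The squared Hellinger distance for the data of one region is thus $O(m^{1-j})$. By subadditivity, it is $O(Km^{1-j})=o(1)$ for all the regions not containing $g$ together.

**The region containing $g$.** The pair consisting of the covariates and the target has the same law in the two experiments. Under $P'$, given this pair,
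$$Z=\frac{Y_g-\mu(X_g)}s+(1+o(1))Z_-,$$
where $Z_-$ is the standardized total of the other areas. The shift is $o_P(1)$. By (17) applied to the other areas, the conditional law of $Z$ is within $o_P(1)$ of $N(0,1)$ in total variation. In the other experiment its conditional density is $h_0$, which has the same property. The expected distance between the two conditional laws therefore tends to zero, uniformly in $g$. Independence of the regions completes the proof. ∎

### A.8 Proof of Theorem 8

#### A.8.1 Upper Bound

**A countable family.** For each rational $c$, consider the polynomials of degree at most $j$ that are nonnegative on $\mathcal Y$ and whose coefficient of $y^j$ is $c$. Let $\Pi_c$ be a countable dense subset of them.

Let $\mathcal S\subset\mathcal Q_j$ consist of the functions $x\mapsto s(x,\cdot)$ that take finitely many values, all in one $\Pi_c$, on sets of the algebra generated by rational boxes. This class is countable. For any $P_X$, it approximates every member of $\mathcal Q_j$ with rational $c_j$ in the norm $\mathbb E\|\cdot\|$. Enumerate the functions $s+\lambda y^2$, with $s\in\mathcal S$ and rational $\lambda>0$, as $q_1,q_2,\dots$.

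We claim that for every regular $P$,
$$\inf\{\ell_P(q_i):\ \mathbb E_Pq_i<\alpha\}=L_j(P).\tag{18}$$
Let $q$ be feasible in (6). Take a small $\epsilon>0$ with $(1-\epsilon)c_j$ rational, and a rational $\lambda$ with $\epsilon\alpha/4\le\lambda\,\mathbb E_PY^2\le\epsilon\alpha/2$. Then $q'=(1-\epsilon)q+\lambda y^2$ satisfies $\mathbb E_Pq'<\alpha$. By convexity,
$$\ell_P(q')\le(1-\epsilon)\ell_P(q)+\epsilon\,\ell_P(\lambda y^2/\epsilon)\le\ell_P(q)+C\epsilon.$$
On $\mathcal Q_j$, both $s\mapsto\mathbb E_Ps$ and $s\mapsto\ell_P(s+\lambda y^2)$ are Lipschitz in the norm $\mathbb E\|\cdot\|$. For the second map, this holds because the integrand vanishes for $|y|\ge\lambda^{-1/2}$. Approximating $(1-\epsilon)q$ from $\mathcal S$ proves (18).

**Validity for fixed $N>4/\alpha$.** By Lemma 6, the following holds for all large $n$, uniformly in $P$. With probability at least $1-1/N$, every passing index satisfies $\mathbb E_P\min(q_i,1)\le\alpha-2/N$. The two folds are independent, so step 2 of Algorithm 1 contributes at most $\alpha-1/N$ to the average miscoverage. By Theorem 2, step 3 contributes at most $1/N$.

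**Length for fixed $N$.** Let
$$\Lambda_N(P)=\min\{\ell_P(q_i):\ i\le N,\ \mathbb E_Pq_i\le\alpha-4/N\},$$
with $\min\emptyset=\infty$. Consider the $P\in\mathcal P_N$ for which this is finite. Uniformly over them, the minimizing index passes with probability tending to one, by Lemma 6. The functions $x\mapsto\int(1-q_i(x,y))_+dy$ are bounded, so the $\hat\ell_i$ are uniformly consistent. Step 2 therefore contributes at most $\Lambda_N(P)+o(1)$ to the length.

For step 3, let $G_{\mathcal I}$ be the number of areas in the fold. The choice of $f$ gives $\mathbb ES_k^2\le(1+\Gamma)m_k\operatorname{Var}_PY$. For large $n$, the intervals of that step thus satisfy
$$\mathbb E|C_g|^2\le\frac{4(1+\Gamma)G_{\mathcal I}\operatorname{Var}_PY}{G_{\mathcal I}/N-3m}=O(1).$$
They are used with probability $o(1)$, so by Cauchy–Schwarz they contribute $o(1)$.

**Letting $N$ grow.** We have shown that there are increasing integers $n_N$, independent of $P$, with the following property. For $n\ge n_N$, Algorithm 1 is valid and $\operatorname{Len}\le\Lambda_N(P)+1/N$ for all $P\in\mathcal P_N$.

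At index $n$, use the largest $N$ with $n_N\le n$, and return $\mathcal Y$ if there is none. Each regular $P$ lies in $\mathcal P_N$ for large $N$, and $\Lambda_N(P)\downarrow L_j(P)$ by (18). For $L_\infty$, apply the same argument to the union of the countable families over $j$. ∎

#### A.8.2 Lower Bound

Under $P$, define
$$u_n(x,y)=\frac1G\sum_g\mathbb P(y\notin C_g\mid X_g=x).$$
Then $\operatorname{Len}\ge\mathbb E\int(1-u_n(X,y))\,dy$. For each $P'\sim_jP$, Lemma 7 and validity at $P'$ give
$$\mathbb E_{P'}u_n=\frac1G\sum_g\mathbb P(Y_g^*\notin C_g)\le\alpha+o(1).$$

Pass to a subsequence along which the length tends to its lower limit and $u_n$ converges weak-star in $L^\infty(P_X\otimes dy)$. The limit $u$ takes values in $[0,1]$, and $\mathbb E_{P'}u\le\alpha$ for all $P'\sim_jP$. Testing against $\mathbb I(|y|\le R)$ and letting $R\to\infty$ gives
$$\mathbb E\int(1-u(X,y))\,dy\le\liminf\operatorname{Len}.$$
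Lemma 5 provides $q\in\mathcal Q_j$ with $q\ge u$ almost everywhere and $\mathbb E_Pq\le\alpha$. Since $(1-q)_+\le1-u$, we conclude that $L_j(P)\le\ell_P(q)\le\liminf\operatorname{Len}$. ∎

### A.9 Proof of Proposition 9 and Corollary 10

A polynomial of degree at most three that is nonnegative on $\mathbb R$ has no cubic term. Every $q\in\mathcal Q_3$ can therefore be written as $a(x)+c(x)(y-b(x))^2$ with $a,c\ge0$. The function $c$ is constant if $q\in\mathcal Q_2$.

Feasibility implies $\mathbb E[a+c\sigma^2]\le\alpha$. For any positive function $r(x)$, integrating over $|y-b|\le r$ gives
$$\ell_P(q)\ge\mathbb E\big[2r-2ra-\tfrac23cr^3\big].\tag{19}$$

**Parts (a) and (b).** For (a), take $r=(\mathbb E\sigma^2/\alpha)^{1/2}$. Then
$$\mathbb E\big[2ra+\tfrac23cr^3\big]=\frac{2r}{3\alpha}\,\mathbb E[3\alpha a+c\sigma^2]\le\tfrac23r.$$
For (b), put $\theta=\mathbb E\sigma^{2/3}$ and take $r=\sigma^{2/3}(\theta/\alpha)^{1/2}$. Then
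$$\mathbb E\big[2ra+\tfrac23cr^3\big]=\tfrac23(\theta/\alpha)^{3/2}\,\mathbb E\Big[\frac{3\alpha\sigma^{2/3}}\theta a+c\sigma^2\Big]\le\tfrac23\mathbb Er.$$
In both cases (19) gives $\ell_P(q)\ge\frac43\mathbb Er$. The feasible function $q=(y-\mu(x))^2/r(x)^2$ attains this value.

**Part (c).** Taking $u=\min(q,1)$ shows that $L_j\ge L^*$. Conversely, let $u$ be feasible for the oracle problem, and let $\omega=Me^{-|y|/M}$. Polynomials are dense in $L^2(\omega\,dy)$ because $\omega$ has exponential tails. Hence there are $v_l\in\bigcup_j\mathcal V_j$ with $v_l\to\sqrt u$ in $L^2(P_X\otimes\omega\,dy)$, and so $v_l^2\to u$ in $L^1$.

Fix $\epsilon\in(0,1)$ and $\lambda=\alpha/(2\mathbb E_PY^2)$. The functions $(1-\epsilon)v_l^2+\epsilon\lambda y^2$ are eventually feasible. Their lengths converge to
$$\ell_P\big((1-\epsilon)u+\epsilon\lambda y^2\big)\le\ell_P(u)+C\epsilon.$$
This proves $L_\infty=L^*$.

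For strictness, first note that the infimum in (6) is attained. To see this, apply the compactness argument of Section A.8.2 to the functions $\min(q,1)$ along a minimizing sequence. Let $q$ be a minimizer.

If $p(Y\mid X)$ has no atoms, the Neyman–Pearson lemma shows that the oracle solution is almost everywhere unique and equals $\mathbb I(p<t)$ for some $t>0$. If $L_j=L^*$, then $\min(q,1)\in\{0,1\}$ almost everywhere. By continuity it is constant in $y$ for almost every $x$. Finite length forces this constant to be one, which contradicts $\mathbb E_Pq\le\alpha$.

**Corollary 10.** If $\log K/\log m\to\infty$, apply Theorem 8(a) and part (c). Otherwise $K/m^{j-1}\to0$ along a subsequence for some $j$. Theorem 8(b) then gives $\limsup\operatorname{Len}\ge L_j>L^*$. ∎

### A.10 Proof of Theorem 11

Since $u$ is continuous in $y$, Lemma 5 gives $R_j(P)=\sup_{P'\sim_jP}\mathbb E_{P'}u$.

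For (b), choose $P'\sim_jP$ with $\mathbb E_{P'}u\ge R_j(P)-\epsilon$. The event $\{\hat R\ge R_j(P)-\epsilon\}$ has probability at least $1-\alpha$ under $P'$. By Lemma 7, its probability under $P$ differs by $o(1)$.

For (a), take the family of Section A.8.1 and define
$$q_i^u(x,y)=q_i(x,y)+\sup_{y'\in\mathcal Y}\big(u(x,y')-q_i(x,y')\big)_+.$$
The supremum is bounded, and it is Borel by continuity in $y'$. Thus $q_i^u\in\mathcal Q_j$ and $\min(q_i^u,1)\ge u$.

We claim that $\inf_i\mathbb E_Pq_i^u=R_j(P)$. Let $q\ge u$ belong to $\mathcal Q_j$. Take $q_i=s+\lambda y^2$, where $s$ approximates $(1-\epsilon)q$ as before. The difference $u-q_i$ is nonpositive for $|y|\ge\lambda^{-1/2}$. Elsewhere it is at most $\epsilon+C_\lambda\|s(x,\cdot)-(1-\epsilon)q(x,\cdot)\|$. Hence
$$\inf_i\mathbb E_Pq_i^u\le\mathbb E_Pq+\lambda\,\mathbb E_PY^2+\epsilon.$$
Letting $\epsilon,\lambda\downarrow0$ proves the claim.

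Apply Lemma 6 to each $q_i^u$, and let $\hat R=\min_{i\le N}\widehat{q_i^u}+1/N$. For fixed $N$ and all large $n$, this is a valid risk bound. Uniformly over $\mathcal P_N$, it is also at most $\min_{i\le N}\mathbb E_Pq_i^u+2/N$ with probability at least $1-1/N$. Let $N$ grow as in Section A.8.1, and use $\hat R=1$ for the initial indices. ∎
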